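\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sI}{\mathsf{I}}

\begin{document}
\title{Relative Mirabolic Multiplicity One for All Maximal Levi Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-archimedean local field, $P$ the mirabolic subgroup of $\mathbf{GL}_n(F)$, and $H=\mathbf{GL}_k(F)\times\mathbf{GL}_{n-k}(F)$. For all $k$ and $n$, we prove that a $P\cap H$-invariant functional on an $H$-distinguished irreducible smooth representation is $H$-invariant, and we prove Gurevich's conjecture on $P\cap H$-invariant distributions on the nilpotent cone. More generally, we show that $\Hom_H(\pi\otimes\cS(F^{n-k}),\chi)$ is at most one-dimensional for every irreducible smooth representation $\pi$ and every character $\chi$ of $H$.
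\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be a non-archimedean local field, of any characteristic, and put $G_n=\mathbf{GL}_n(F)$. For $0\leq k<n$, let $H_{k,n}=G_k\times G_{n-k}$ be the block diagonal subgroup, and let $P_{k,n}$ consist of its elements with last row $(0,\ldots,0,1)$. A smooth representation $\pi$ of $G_n$ is called $H_{k,n}$-distinguished when $\Hom_{H_{k,n}}(\pi,1)\neq0$.

Bernstein \cite{bern} proved that a distribution on $n\times n$ matrices which is invariant under conjugation by the mirabolic subgroup is invariant under all of $G_n$. Gurevich \cite{gur} studied the relative version of this phenomenon. He showed that on an irreducible $H_{1,n}$-distinguished representation, $P_{1,n}$-invariant functionals are $H_{1,n}$-invariant. Our first result extends this to every $k$ and every twisting character. For multiplicity one, it also replaces distinction by a condition that excludes a single central character.

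\begin{thm}\label{main}
Let $0\leq k<n$, let $\chi$ be a character of $H_{k,n}$, and let $\pi$ be an irreducible smooth representation of $G_n$ with central character $\omega_\pi$.
\begin{enumerate}
\item If $\omega_\pi$ is not the character $z\mapsto\chi(zI_n)|z|^{k-n}$, then
$$\dim\Hom_{P_{k,n}}(\pi,\chi)\leq1.$$
\item If $\Hom_{H_{k,n}}(\pi,\chi)\neq0$, then $\Hom_{P_{k,n}}(\pi,\chi)=\Hom_{H_{k,n}}(\pi,\chi)$.
\end{enumerate}
\end{thm}

The condition in (1) cannot be dropped (Proposition \ref{example}). There is, however, a stronger statement which has no exceptions. Let $h=(h_0,h_1)\in H_{k,n}$ act on the Schwartz space of the row space $F^{n-k}$ by $(h\phi)(u)=\phi(uh_1)$.

\begin{thm}\label{bf}
For all $0\leq k<n$, every irreducible smooth representation $\pi$ of $G_n$ and every character $\chi$ of $H_{k,n}$,
$$\dim\Hom_{H_{k,n}}\left(\pi\otimes\cS(F^{n-k}),\chi\right)\leq1.$$
\end{thm}

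We also settle the underlying geometric question. Let $L_{k,n}$ be the space of matrices $\left(\begin{smallmatrix}0&B\\ C&0\end{smallmatrix}\right)$ with diagonal blocks of sizes $k$ and $n-k$, and let $\mathcal{N}_{k,n}$ be its nilpotent cone. The group $H_{k,n}$ acts on both by conjugation.

\begin{thm}\label{dist}
Let $0\leq k<n$, and let $X$ be one of $G_n/H_{k,n}$, $L_{k,n}$, $\mathcal{N}_{k,n}$. Then every $P_{k,n}$-invariant distribution on $X$ is $H_{k,n}$-invariant.
\end{thm}

Let us compare these statements with earlier work, most of which assumes characteristic $0$. The case $X=\mathcal{N}_{k,n}$ of Theorem \ref{dist} was conjectured in \cite{gur}, and proved there for $k=1$. Lu \cite{lu} obtained Theorem \ref{main}(2) for $n=2k+1$ and $\chi=1$ from a transposition theorem on the nilpotent cone, and pointed out that his homogeneity argument fails for general block sizes. For blocks of equal or adjacent sizes, the space in Theorem \ref{bf} is the one in which the local Bump--Friedberg integrals \cite{bump} lie. Matringe \cite{matr} bounded its dimension for representations of Whittaker type and generic values of the twisting parameter.

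Through the evaluation $\phi\mapsto\phi(0)$, Theorem \ref{bf} contains the bound $\dim\Hom_{H_{k,n}}(\pi,\chi)\leq1$. That bound is due to Jacquet and Rallis \cite{jr} for $\chi=1$. After partial results in \cite{cs,lu}, it was recently proved for all $\chi$ by Li, Lu and Xiao \cite{llx}.

Our three theorems follow from one result (Theorem \ref{group}), on the transposition invariance of distributions in a group element, a vector and a covector. Its proof draws on two sources. In the problem without the vector and the covector, the reduction to two linear cases, the passage to matrix pencils by a partial Fourier transform, and the use of a Radon transform for unequal blocks all appear in \cite{llx}. From Aizenbud, Gourevitch, Rallis and Schiffmann \cite{agrs} we take their main theorem, as well as the idea of confining a support by rank one deformations and Fourier transforms.

The new difficulty is that, once a vector and a covector are present, singular pencils do carry equivariant distributions for the relevant characters. They can no longer be discarded by comparing modular characters alone, as in \cite{llx}. Proposition \ref{key} overcomes this.

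Section 2 collects the tools. Section 3 reduces the transposition theorem to two linear problems, which are solved in Section 4. In Section 5 we deduce the theorems above. Archimedean fields are not treated.

\section{Tools and preliminaries}
\subsection{Notation}
We write $M_{p,q}$ for the $p\times q$ matrices over $F$, $M_m=M_{m,m}$, $x^t$ for the transpose, and $g^{-t}=(g^t)^{-1}$. Fix a non-trivial additive character $\psi$ of $F$.

For a locally compact totally disconnected (lctd) space $X$, let $\cS(X)$ be the space of locally constant compactly supported functions, and $\cD(X)$ its dual. Distributions on a closed subset are identified with distributions on $X$ supported there. An lctd group $K$ acting on $X$ acts on $\cS(X)$ by $(gf)(x)=f(g^{-1}x)$, and we put
$$\cD(X)^{K,\chi}=\Hom_K(\cS(X),\chi).$$
With this convention, the Haar measure of a vector space has the character $|\det|$. The stabilizer of $x$ is denoted $K^x$. The modular character $\delta_S$ of an $F$-analytic group $S$ is normalized as $|\det\mathrm{Ad}|$ on its Lie algebra.

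\subsection{Localization and Frobenius descent}
\begin{prop}[{\cite[1.4, 1.5]{bern}}]\label{frob}
Let $f:X\to X'$ be a continuous $K$-equivariant map of lctd spaces.
\begin{enumerate}
\item If $K$ acts trivially on $X'$ and $\cD(f^{-1}(x))^{K,\chi}=0$ for all $x\in X'$, then $\cD(X)^{K,\chi}=0$.
\item If $K$ is transitive on $X'$, $x\in X'$, and both $K$ and $K^x$ are unimodular, then $\cD(X)^{K,\chi}\cong\cD(f^{-1}(x))^{K^x,\chi}$.
\end{enumerate}
\end{prop}

We also need a version for sheaves. It is the combination of \cite[1.14, 6.9, 6.15]{bz} with Frobenius reciprocity on a single orbit.

\begin{prop}\label{sheaf}
Let a linear algebraic $F$-group act on an $F$-variety, and let $K$ and $\Sigma$ be their sets of $F$-points, with $K$ unimodular. Let $\mathcal{M}$ be a smooth representation of $K$ with a compatible $\cS(\Sigma)$-module structure, such that $\cS(\Sigma)\mathcal{M}=\mathcal{M}$. If $\Hom_K(\mathcal{M},\chi)\neq0$, then there is $y\in\Sigma$ with
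$$\Hom_{K^y}(\mathcal{M}_y,\chi\delta_{K^y})\neq0,\qquad\text{where }\ \mathcal{M}_y=\mathcal{M}/\{f\in\cS(\Sigma):f(y)=0\}\mathcal{M}.$$
\end{prop}

\subsection{Even spaces}
Suppose that the action of $K$ on $X$ extends to a group $\widetilde K=K\rtimes\{1,\tau\}$, and that $\tau$ preserves a character $\chi$ of $K$. We call $T\in\cD(X)^{K,\chi}$ \textit{odd} if $\tau T=-T$. We call $X$ \textit{even} (for $\chi$) if there are no non-zero odd distributions. Equivalently, $\tau$ fixes all of $\cD(X)^{K,\chi}$.

\begin{lem}\label{even}
\begin{enumerate}
\item A closed $\widetilde K$-stable subset of an even space is even.
\item If all fibers of a continuous $\widetilde K$-invariant map from $X$ to an lctd space are even, then $X$ is even.
\item If $X$ is even and $f:X\to F$ is continuous and $\widetilde K$-invariant, then $\{f\neq0\}$ is even.
\item In the setting of Proposition \ref{frob}(2), suppose that $f$ is $\widetilde K$-equivariant and $\tau x=x$. Then $X$ is even if and only if $f^{-1}(x)$ is even for $K^x$.
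\item If $X_i$ is even for $(K_i,\tau_i,\chi_i)$, $i=1,2$, then $X_1\times X_2$ is even for $(K_1\times K_2,\tau_1\times\tau_2,\chi_1\otimes\chi_2)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is clear. Parts (2) and (4) are Proposition \ref{frob} for $\widetilde K$, with $\chi$ extended by $\tau\mapsto-1$. Part (3) follows from (1) and (2). For (5), fixing a test function on one factor shows that an equivariant distribution is fixed by each $\tau_i$ separately.
\end{proof}

A distribution on $G_{m+1}$ that is invariant under conjugation by $G_m$ is invariant under transposition. This is \cite[Theorem 2]{agrs} in characteristic $0$, and is due to Mezer \cite{mez1,mez2} in positive characteristic. The open sets $G_{m+1}+cI_{m+1}$, $c\in F$, cover $M_{m+1}$, so the same holds on $M_{m+1}$. Restricting to matrices whose last diagonal entry is zero gives the form that we use.

\begin{thm}\label{agrs}
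The space $M_m\times M_{m,1}\times M_{1,m}$, with the $G_m$-action $g(b,v,u)=(gbg^{-1},gv,ug^{-1})$ and $\tau(b,v,u)=(b^t,u^t,v^t)$, is even for the trivial character.
\end{thm}

\subsection{Matrix pencils}\label{pencils}
Let $E_0,E_1$ be two copies of $M_{m,1}$, and let $Y=\Hom(E_0,E_1)^2$. The group $K=G_m\times G_m$ acts on $Y$ by $(g_0,g_1)(a,b)=(g_1ag_0^{-1},g_1bg_0^{-1})$. For a character $\mu$ of $F^\times$, put
$$\chi_\mu(g_0,g_1)=\mu(\det g_1/\det g_0).$$
The \textit{corank} $r(y)$ of $y=(a,b)$ is the corank of the matrix $b-za$ over the rational function field $F(z)$. The sets $\{r(y)\leq r\}$ are Zariski open. If $r(y)=0$, then $\det(a+cb)\neq0$ for some $c\in F$.

We view $y$ as a representation $E_0\rightrightarrows E_1$ of the Kronecker quiver. Then $K^y$ is the unit group of its endomorphism algebra. Let $S_d\subset F[x]$ be the space of polynomials of degree at most $d$, with $S_{-1}=0$. For $d\geq0$, let $\sP(d)$ be the representation $S_{d-1}\rightrightarrows S_d$ in which $a$ is the inclusion and $b$ is multiplication by $x$. Let $\sI(d)$ be its dual $S_d^*\rightrightarrows S_{d-1}^*$.

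By Kronecker's theorem \cite[4.3]{ben}, $y$ decomposes as $\sP\oplus\sR\oplus\sI$, where $\sP$ is a sum of $\sP(d)$'s, $\sI$ is a sum of $\sI(d)$'s, and $\sR$ is a square pencil of corank $0$. Counting the kernel and cokernel of $b-za$ shows that each of $\sP$ and $\sI$ has $r(y)$ indecomposable summands. We use the following standard facts, which can be checked over an algebraic closure of $F$ (see \cite[Chapter VIII]{ars}):
$$\Hom(\sR\oplus\sI,\sP)=\Hom(\sI,\sP\oplus\sR)=0,\qquad\Ext^1(\sP,\sR\oplus\sI)=\Ext^1(\sP\oplus\sR,\sI)=0,$$
and for two representations with dimension vectors $(d_0,d_1)$ and $(d_0',d_1')$,
$$\dim\Hom-\dim\Ext^1=d_0d_0'+d_1d_1'-2d_0d_1'.$$
We write $E_i=\sP_i\oplus\sR_i\oplus\sI_i$, and mark the components of vectors and covectors by the subscripts $\sP,\sR,\sI$. Note that $a$ is injective on $\sP$ and surjective on $\sI$.

\begin{lem}\label{kron}
Let $y=(a,b)=\sP\oplus\sR\oplus\sI$ have corank $r\geq1$.
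\begin{enumerate}
\item If $w\in E_1$ and $\lambda\in E_0^*$ satisfy $w_\sP\neq0$ and $\lambda_\sI\neq0$, then $r(a,b+w\lambda)=r-1$.
\item If $i\in\{0,1\}$, $0\neq w\in\sP_i$ and $0\neq\lambda\in\sI_i^*$, then $\lambda(\phi w)\neq0$ for some $\phi\in\Hom(\sP,\sI)$.
\item For $t\in F^\times$, let $t_\sP\in K^y$ act as $t$ on $\sP$ and trivially on $\sR\oplus\sI$, and define $t_\sI$ similarly. Then
$$(\chi_\mu\delta_{K^y})(t_\sP)=\mu(t)^r|t|^{-r(m-r)}=(\chi_\mu\delta_{K^y})(t_\sI)^{-1}.$$
\end{enumerate}
\end{lem}
\begin{proof}
(1) On $\sP(d)$, the map $b-za$ is multiplication by $x-z$, which divides no non-zero element of $F[x]$. Hence $w$ is not in the image of $b-za$. Dually, $\lambda$ does not vanish on its kernel. Therefore $\ker(b-za+w\lambda)=\ker(b-za)\cap\ker\lambda$ has dimension $r-1$.

(2) We may assume $\sP=\sP(d)$ and $\sI=\sI(d')$. Each $\xi\in S_{d+d'-1}^*$ defines a morphism by the formula $\phi(f)(f')=\xi(ff')$ at both vertices. Now $w$ and $\lambda$ are non-zero polynomials, so their product is non-zero, and some $\xi$ does not vanish on it.

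(3) The dimension vectors of $\sP$ and $\sI$ have the form $(d,d+r)$ and $(d'+r,d')$. This gives the values of $\chi_\mu$. By the facts above, it also gives
$$\dim\Hom(\sP,\sR\oplus\sI)=\dim\Hom(\sP\oplus\sR,\sI)=r(m-r).$$
In the endomorphism algebra of $y$, conjugation by $t_\sP$ acts as $t^{-1}$ on the first of these spaces, and trivially on the remaining non-zero blocks. Likewise, $t_\sI$ acts as $t$ on the second space and trivially elsewhere. (Compare \cite[Section 3]{llx}.)
\end{proof}

\section{Reduction to two linear problems}
For $0\leq k\leq n$, let $H_{k,n}\times H_{k,n}$ and $\tau$ act on
$$\cG_{k,n}=G_n\times M_{n-k,1}\times M_{1,n-k}$$
by
$$(h,h')(g,v,u)=(hgh'^{-1},\,h_1'v,\,uh_1^{-1}),\qquad\tau(g,v,u)=(g^t,u^t,v^t).$$
Conjugation by $\tau$ sends $(h,h')$ to $(h'^{-t},h^{-t})$. A character $\chi$ of $H_{k,n}$ factors through the two determinants, so $\tau$ preserves $\chi\otimes\chi^{-1}$.

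\begin{thm}\label{group}
For every character $\chi$ of $H_{k,n}$, the space $\cG_{k,n}$ is even for $\chi\otimes\chi^{-1}$.
\end{thm}

We reduce this to statements about two linear spaces. The first is
$$\cA_{p,q}=M_{p,q}\times M_{q,p}\times M_{q,1}\times M_{1,q},$$
on which $G_p\times G_q$ and $\tau$ act by
\begin{align*}
(g_0,g_1)(B,C,v,u)&=(g_0Bg_1^{-1},\,g_1Cg_0^{-1},\,g_1v,\,ug_1^{-1}),\\
\tau(B,C,v,u)&=(C^t,B^t,u^t,v^t).
\end{align*}
The second is
$$\cB_m=M_m\times M_m\times M_{m,1}\times M_{1,m},$$
on which $G_m\times G_m$ and $\tau$ act by
\begin{align*}
(g_0,g_1)(B,C,v,u)&=(g_0Bg_1^{-1},\,g_1Cg_0^{-1},\,g_0v,\,ug_1^{-1}),\\
\tau(B,C,v,u)&=(B^t,C^t,u^t,v^t).
\end{align*}

\begin{prop}\label{reduction}
Suppose that every $\cA_{p,q}$ is even for the trivial character, and that every $\cB_m$ is even for every $\chi_\mu$. Then Theorem \ref{group} holds.
\end{prop}
\begin{proof}
\textit{Two open subsets.} Write $g=\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)$, and let $\cG^+_{k,n}\subset\cG_{k,n}$ be the set where $A$ and $D$ are invertible. Apply Lemma \ref{even}(4) to the map $(g,v,u)\mapsto(A,D)$ at the pair of identity matrices. The stabilizer is $\{h=h'\}$, and $\chi\otimes\chi^{-1}$ is trivial on it. The fiber is the subset $\{\det g\neq0\}$ of $\cA_{k,n-k}$. By Lemma \ref{even}(3), $\cG^+_{k,n}$ is even.

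Next, let $\cG^-_{m,2m}\subset\cG_{m,2m}$ be the set where $B$ and $C$ are invertible, and descend in the same way to $B=C=I_m$. The stabilizer is $\{h'=(h_1,h_0)\}$, and $\chi\otimes\chi^{-1}$ restricts to some $\chi_\mu(h_0,h_1)$. In the coordinates $(A,D,v,u)$, the fiber is the subset $\{\det g\neq0\}$ of $\cB_m$. So $\cG^-_{m,2m}$ is even as well.

\textit{The general case.} Put $e=\mathrm{diag}(I_k,0)$. For $g\in G_n$, put
$$e'=geg^{-1},\qquad\alpha=e+e'-1,\qquad\beta=e-e',\qquad s(g)=\alpha^2.$$
A direct computation gives
$$\alpha e=e'\alpha,\qquad\alpha e'=e\alpha,\qquad\beta e=(1-e')\beta,\qquad\alpha^2+\beta^2=1,$$
and
\begin{equation}\label{blocks}
\alpha g=\begin{pmatrix}A&0\\0&-D\end{pmatrix},\qquad\beta g=\begin{pmatrix}0&B\\-C&0\end{pmatrix}.
\end{equation}
In particular, $s(g)$ commutes with $e$ and $e'$. Also, $s(hgh'^{-1})=hs(g)h^{-1}$ and $s(g^t)=(g^{-1}s(g)g)^t$. By Lemma \ref{even}(2), it suffices to treat the closed set $X\subset\cG_{k,n}$ on which $s(g)$ has a given characteristic polynomial.

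Let $M_{n,1}=V^+\oplus V^-$ be the decomposition for which $s(g)$ is invertible on $V^+$ and nilpotent on $V^-$. On $V^+$, the operator $\alpha$ is invertible, so $e$ and $e'$ have equal ranks there. Hence they also have a common rank $m$ on $V^-$. On $V^-$, the operator $\beta$ is invertible and conjugates $e$ to $1-e'$. Thus $\dim V^-=2m$, and $m$ is constant on $X$.

Let $\epsilon(g)$ be the projection onto $V^-$ along $V^+$, and put $\epsilon'(g)=g^{-1}\epsilon(g)g$. On $X$, $\epsilon(g)$ is a fixed polynomial in $s(g)$, so it is continuous. By the previous paragraph, both projections lie in the set $\mathcal{O}$ of block diagonal idempotents having rank $m$ in each block. This set is a single $H_{k,n}$-conjugacy class. The map $(\epsilon,\epsilon'):X\to\mathcal{O}\times\mathcal{O}$ is equivariant, where $\tau$ acts on the target by $(\epsilon,\epsilon')\mapsto(\epsilon'^t,\epsilon^t)$.

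Choose a diagonal matrix $\epsilon_0\in\mathcal{O}$. The point $(\epsilon_0,\epsilon_0)$ is fixed by $\tau$, and its stabilizer is $(H_{k-m,n-2m}\times H_{m,2m})^2$. In the fiber over it, $g$ commutes with $\epsilon_0$. By \eqref{blocks}, that fiber is a closed stable subset of $\cG^+_{k-m,n-2m}\times\cG^-_{m,2m}$. Parts (5), (1) and (4) of Lemma \ref{even} now show that $X$ is even.
\end{proof}

\section{The linear problems}
\subsection{Singular pencils}
We return to the notation of Section \ref{pencils}. For $i,j\in\{0,1\}$, let $W_{ij}=E_i\times E_j^*$, with $K$ acting by $(v,u)\mapsto(g_iv,ug_j^{-1})$. The partial Fourier transform
$$\cF:\cS(Y\times W_{ji})\to\cS(Y\times W_{ij}),\qquad\cF f(y,v,u)=\int f(y,v',u')\psi(u'v+uv')\,dv'\,du',$$
commutes with $K$ up to the factor $|\det g_j/\det g_i|$. We write $\widehat T=T\circ\cF$. We also have a $K$-equivariant homeomorphism of $Y\times W_{ij}$,
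$$\theta_{ij}(a,b,v,u)=(a,\ b+a^{1-i}vua^j,\ v,\ u).$$
Here $a^0$ is the identity, so that $a^{1-i}v\in E_1$ and $ua^j\in E_0^*$.

\begin{prop}\label{key}
Let $Y'\subset Y$ be Zariski open and $K$-stable, and suppose that $\theta_{ij}$ and $\theta_{ji}$ map $Y'\times W_{ij}$ and $Y'\times W_{ji}$ onto themselves. Let $|\mu|=|\cdot|^\kappa$ with $\kappa\geq m$. Suppose that a subspace $\cT\subset\cD(Y'\times W_{ij})^{K,\chi_\mu}$ satisfies:

(i) Every $T\in\cT$ vanishes on the open set where $r(y)=0$.

(ii) $\cT$ is stable under push-forward by $\theta_{ij}$, and $\widehat\cT$ is stable under push-forward by $\theta_{ji}$.

Then $\cT=0$.
\end{prop}
\begin{proof}
Suppose that $\cT\neq0$. Let $r$ be the least corank that occurs in the support of an element of $\cT$. By (i), $r\geq1$. Since $\cF$ does not involve $y$, the elements of $\widehat\cT$ are also supported where $r(y)\geq r$.

\textit{Step 1: Passing to one pencil.} Let $\Sigma=\{y\in Y':r(y)=r\}$. Some $T\in\cT$, restricted to the open set $\{r(y)\leq r\}$, gives a non-zero distribution on $\Sigma\times W_{ij}$. Let $\mathcal{U}\subset\Sigma\times W_{ij}$ be the open set of points whose image under $\theta_{ij}$ has corank less than $r$. Define $\mathcal{U}'\subset\Sigma\times W_{ji}$ similarly. By (ii) and the minimality of $r$, $T$ vanishes on $\mathcal{U}$ and $\widehat T$ vanishes on $\mathcal{U}'$. So $T$ is a non-zero equivariant functional on the $\cS(\Sigma)$-module
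$$\mathcal{M}=\cS(\Sigma\times W_{ij})\big/\left(\cS(\mathcal{U})+\cF\cS(\mathcal{U}')\right).$$
Proposition \ref{sheaf} gives $y\in\Sigma$ and
$$0\neq\zeta\in\cD(W_{ij})^{K^y,\,\chi_\mu\delta_{K^y}},$$
such that $\zeta$ and $\widehat\zeta$ vanish on the fibers of $\mathcal{U}$ and $\mathcal{U}'$ over $y$, respectively.

Decompose $y=\sP\oplus\sR\oplus\sI$. If $v_\sP\neq0$ and $u_\sI\neq0$, then $(a^{1-i}v)_\sP\neq0$ and $(ua^j)_\sI\neq0$. The same holds with $i$ and $j$ exchanged. Hence, by Lemma \ref{kron}(1),
\begin{equation}\label{support}
\text{each of $\zeta$ and $\widehat\zeta$ vanishes on the set }\{v_\sP\neq0,\ u_\sI\neq0\}.
\end{equation}

\textit{Step 2: Translation invariance.} For $\phi\in\Hom(\sP,\sI)$, the element $1+\phi\in K^y$ is unipotent, so it fixes $\zeta$. It acts by
$$v_\sI\mapsto v_\sI+\phi v_\sP,\qquad u_\sP\mapsto u_\sP-u_\sI\phi,$$
and leaves the other components unchanged.

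On the open set $\{v_\sP\neq0\}$, $\zeta$ is supported in $\{u_\sI=0\}$. So on that open set it is invariant under the maps $v_\sI\mapsto v_\sI+\phi v_\sP$ alone. Take the Fourier transform of this restriction in $v_\sI$, with dual variable $\lambda\in\sI_i^*$. The result is fixed under multiplication by $\psi(\lambda(\phi v_\sP))$ for all $\phi$. By Lemma \ref{kron}(2), it is supported in $\{\lambda=0\}$. This proves the first of the following assertions, and the second is proved in the same way:
\begin{equation}\label{translation}
\begin{gathered}
\text{on $\{v_\sP\neq0\}$, $\zeta$ is invariant under all translations of $v_\sI$;}\\
\text{on $\{u_\sI\neq0\}$, $\zeta$ is invariant under all translations of $u_\sP$.}
\end{gathered}
\end{equation}

\textit{Step 3: Homogeneity.} Write $\cS(W_{ij})=\cS_\sP\otimes\cS_\sR\otimes\cS_\sI$, where $\cS_\sP$ consists of the test functions of $(v_\sP,u_\sP)$, and so on. Put
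\begin{align*}
N_\sP&=\{f\in\cS_\sP:f|_{v_\sP=0}=0\},&N'_\sP&=\{f\in\cS_\sP:\textstyle\int f\,du_\sP\equiv0\},\\
N_\sI&=\{f\in\cS_\sI:f|_{u_\sI=0}=0\},&N'_\sI&=\{f\in\cS_\sI:\textstyle\int f\,dv_\sI\equiv0\}.
\end{align*}
By \eqref{support}, $\zeta$ kills $N_\sP\otimes\cS_\sR\otimes N_\sI$ and $N'_\sP\otimes\cS_\sR\otimes N'_\sI$. By \eqref{translation}, it kills $N_\sP\otimes\cS_\sR\otimes N'_\sI$ and $N'_\sP\otimes\cS_\sR\otimes N_\sI$. So it kills
\begin{equation}\label{killed}
(N_\sP+N'_\sP)\otimes\cS_\sR\otimes(N_\sI+N'_\sI).
\end{equation}
The two outer factors are the kernels of the functionals
$$f\mapsto\int f(0,u_\sP)\,du_\sP,\qquad f\mapsto\int f(v_\sI,0)\,dv_\sI.$$
Composition with $t_\sP$ multiplies the first functional by $|t|^{-\dim\sP_j}$, and composition with $t_\sI$ multiplies the second by $|t|^{\dim\sI_i}$. Hence the operator
$$(t_\sP-|t|^{-\dim\sP_j})(t_\sI-|t|^{\dim\sI_i})$$
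maps $\cS(W_{ij})$ into \eqref{killed}. Since $\zeta\neq0$, Lemma \ref{kron}(3) gives
$$(\gamma-|t|^{-\dim\sP_j})(\gamma^{-1}-|t|^{\dim\sI_i})=0,\qquad\gamma=\mu(t)^r|t|^{-r(m-r)}.$$
Take $|t|>1$. Then $|\gamma|=|t|^{r(\kappa-m+r)}>1$, so neither factor vanishes. This is a contradiction.
\end{proof}

\subsection{The space $\cB_m$}
\begin{thm}\label{thmB}
For all $m\geq0$ and all $\mu$, the space $\cB_m$ is even for $\chi_\mu$.
\end{thm}
\begin{proof}
Assume $m\geq1$. In $\cB_m$, the pair $(v,u)$ ranges over $W_{01}$. Exchanging $g_0$ with $g_1$ and $B$ with $C$ replaces $W_{01}$ by $W_{10}$, and $\mu$ by $\mu^{-1}$. So we may assume that $|\mu|=|\cdot|^\kappa$ with $\kappa\geq0$, provided that we treat $W_{ij}$ for both $(i,j)=(0,1)$ and $(i,j)=(1,0)$.

Put $a=C$, and take the Fourier transform in $B$ with kernel $\psi(\tr bB)$. The Jacobian of $b\mapsto g_1bg_0^{-1}$ is $|\det g_1/\det g_0|^m$. Thus the odd distributions are carried onto the space $\cT$ of all odd elements of $\cD(Y\times W_{ij})^{K,\chi_{\mu'}}$, where
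$$\mu'=\mu|\cdot|^m,\qquad\tau(a,b,v,u)=(a^t,b^t,u^t,v^t).$$
We check the hypotheses of Proposition \ref{key} for $\mu'$ and $Y'=Y$.

The open set $\{\det a\neq0\}$ is even, by descent to $a=I_m$ and Theorem \ref{agrs}. The maps $(a,b)\mapsto(a+cb,b)$ commute with $K$ and $\tau$, so all the sets $\{\det(a+cb)\neq0\}$ are even. This gives (i).

The maps $\theta_{10}$ and $\theta_{01}$ add $vu$ and $avua$ to $b$, so both commute with $\tau$. So does $\cF$. Hence $\widehat\cT$ is the space of all odd distributions on $Y\times W_{ji}$ for another character of $K$, and (ii) follows. Therefore $\cT=0$.
\end{proof}

\subsection{A Radon transform}
After a partial Fourier transform, the involution of $\cA_{p,q}$ no longer comes from a map of the underlying space. To reach square pencils, we first pass to coinvariants under the larger of the two groups.

Fix $N\geq m\geq1$. View $y=(a,b)\in Y$ as the matrix $\binom ab\in M_{2m,m}$, and let $Y^\circ$ be the set where it has rank $m$. Let $\cE$ be the space of locally constant functions on $Y^\circ$ with $f(yg)=|\det g|^{-N}f(y)$ for $g\in G_m$. Define
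$$R:\cS(M_{2m,N})\to\cE,\qquad R\Phi(y)=\int_{M_{m,N}}\Phi(yw)\,dw.$$
Let $G_N$ act on $\cS(M_{2m,N})$ by $(h\Phi)(x)=\Phi(xh)$.

The next lemma is an analogue for general linear groups of Rallis' theorem on coinvariants \cite{ral}. See \cite{clltz} and \cite[Section 5]{llx} for results of this kind. We include a direct proof.

\begin{lem}\label{radon}
The map $R$ is surjective, and every $T\in\cD(M_{2m,N})^{G_N,|\det|^{-m}}$ factors through it.
\end{lem}
\begin{proof}
Let $X_d\subset M_{2m,N}$ be the set of matrices of rank $d$. Taking the column space maps $X_d$ to a Grassmannian. Over a small open set $U$ of the Grassmannian, a continuous choice of bases identifies $X_d$ with $U\times M^\circ_{d,N}$, where $M^\circ_{d,N}$ is the $G_N$-orbit of matrices of full rank. The additive Haar measure on this orbit has the character $|\det|^{-d}$. So the orbit carries a non-zero distribution with character $|\det|^{-m}$ only if $|\det|^{d-m}$ is trivial on a stabilizer. This forces $d=m$ or $d=N$.

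Thus, for $d\neq m,N$, there are no non-zero equivariant distributions on $X_d$. For $d=m$, the same description shows that $R$ maps $\cS(X_m)$ onto $\cE$, and that every equivariant distribution on $X_m$ factors through this map. Since $R\Phi$ depends only on the restriction of $\Phi$ to matrices of rank at most $m$, $R$ is surjective.

We claim that if $m<N\leq2m$, then $T$ vanishes on the open set $X_N$. Its restriction to $X_N$ factors through the surjection
$$\Phi\mapsto\int_{G_N}\Phi(xh)|\det h|^m\,dh$$
of $\cS(X_N)$ onto the space $J$ of locally constant functions on $X_N$ with $f(xh)=|\det h|^{-m}f(x)$. Under left translation by $G_{2m}$, $J$ is the twist by $|\det|^{N/2}$ of the normalized parabolic induction $1_N\times1_{2m-N}$ of trivial characters. The two segments are not linked, so $J$ is irreducible \cite[Theorem 4.2]{zel}. The common kernel in $J$ of all the distributions $T$ is a subrepresentation. It therefore suffices to show that this kernel is non-zero.

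Let $\mathfrak{o}$ be the ring of integers of $F$, $\varpi$ a uniformizer, and $\mathfrak{f}$ the residue field, of size $q_F$. For a subspace $S\subset\mathfrak{f}^N$ of dimension $s$, put $c_S=(-1)^sq_F^{s(s-1)/2}$. By the $q$-binomial theorem, every subspace $S'\subset\mathfrak{f}^N$ satisfies
\begin{equation}\label{binom}
\sum_{S\subset S'}c_S\,t^{\dim S}=\prod_{l=0}^{\dim S'-1}(1-q_F^l\,t).
\end{equation}
Choose $h_S\in G_N$ such that $\varpi h_S\mathfrak{o}^N$ is the preimage of $S$ in $\mathfrak{o}^N$. Then $|\det h_S|=q_F^{\dim S}$.

Let $\Phi_1$ be the characteristic function of the integral matrices. Then $h_S\Phi_1$ is the characteristic function of the integral matrices whose reduction kills $S$. By \eqref{binom} with $t=1$, the function $\Phi_0=\sum_Sc_S\,h_S\Phi_1$ is the characteristic function of the integral matrices with injective reduction. It lies in $\cS(X_N)$, and its image in $J$ is non-zero. On the other hand, since $m\leq N-1$,
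$$T(\Phi_0)=\sum_Sc_S\,q_F^{-m\dim S}\,T(\Phi_1)=\prod_{l=0}^{N-1}(1-q_F^{l-m})\,T(\Phi_1)=0$$
for every $T$. This proves the claim.

Going down the rank strata, we conclude that in all cases $T$ is supported in rank at most $m$. Its restriction to $X_m$ agrees with that of $\lambda\circ R$ for some $\lambda\in\cE^*$. The difference $T-\lambda\circ R$ is equivariant and supported in rank less than $m$, so it is zero.
\end{proof}

\subsection{The space $\cA_{p,q}$}
\begin{thm}\label{thmA}
For all $p,q\geq0$, the space $\cA_{p,q}$ is even for the trivial character.
\end{thm}
\begin{proof}
There is nothing to prove if $q=0$.

\textit{The case $p\geq q\geq1$.} Put $N=p$ and $m=q$. For $\Phi\in\cS(\cA_{N,m})$, let
$$\widetilde\Phi\left(\tbinom C{C'},v,u\right)=\int\Phi(B,C,v,u)\psi(\tr C'B)\,dB.$$
Applying $R$ in the first variable of $\widetilde\Phi$, we get a surjection
$$\mathcal{R}:\cS(\cA_{N,m})\to\cE':=\cE\otimes\cS(W_{11}).$$
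For $g_0\in G_N$ we have $\widetilde{g_0\Phi}=|\det g_0|^mg_0\widetilde\Phi$. By Lemma \ref{radon}, every $G_N$-invariant distribution on $\cA_{N,m}$ therefore has the form $\lambda\circ\mathcal{R}$. For $g_1\in G_m$ we have $\mathcal{R}(g_1\Phi)=|\det g_1|^{-N}g_1\mathcal{R}\Phi$, where $g_1$ acts on $Y^\circ\times W_{11}$ as $(1,g_1)\in K$.

A function in $\cE'$ is determined by its values at $a=I_m$, because $\{\det a\neq0\}$ is dense. Moreover,
$$\mathcal{R}\Phi(I_m,b,v,u)=\int\Phi(B,C,v,u)\psi(\tr bCB)\,dB\,dC.$$
Hence $\tau$ descends through $\mathcal{R}$ to an involution $\sigma$ of $\cE'$, characterized by
\begin{equation}\label{sigma}
(\sigma f)(I_m,b,v,u)=f(I_m,b^t,u^t,v^t).
\end{equation}
Let $\Lambda$ be the space of functionals $\lambda$ on $\cE'$ that satisfy
$$\lambda(g_1f)=|\det g_1|^N\lambda(f),\qquad\lambda(\sigma f)=-\lambda(f).$$
We have to show that $\Lambda=0$. Consider the surjection
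$$\pr:\cS(Y^\circ\times W_{11})\to\cE',\qquad\pr f(y,v,u)=\int_{G_m}f(yg,v,u)|\det g|^N\,dg.$$
The space $\cT=\{\lambda\circ\pr:\lambda\in\Lambda\}$ lies in $\cD(Y^\circ\times W_{11})^{K,\chi_\mu}$ with $\mu=|\cdot|^N$. As $N\geq m$, it remains to check (i) and (ii) of Proposition \ref{key}.

For $c\in F$, let $\eta_c(a,b,v,u)=(a+cb,b,v,u)$. Both $\eta_c$ and $\theta_{11}$ map $Y^\circ\times W_{11}$ onto itself. The three operators
$$f\mapsto\cF f,\qquad f\mapsto f\circ\theta_{11},\qquad f\mapsto f\circ\eta_c$$
commute with $K$ and with $\pr$, so they act on $\cE'$. They also commute with $\sigma$. For $\cF$ this is clear from \eqref{sigma}. For the other two it follows from \eqref{sigma} and the formulas
\begin{align*}
(f\circ\theta_{11})(I_m,b,v,u)&=f(I_m,b+vu,v,u),\\
(f\circ\eta_c)(I_m,b,v,u)&=|\det(I_m+cb)|^{-N}f(I_m,b(I_m+cb)^{-1},v,u),
\end{align*}
the second of which holds for a dense set of $b$. So the three operators preserve $\Lambda$. In particular, (ii) holds.

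Restriction to $a=I_m$ identifies $\pr\cS(\{\det a\neq0\}\times W_{11})$ with $\cS(M_m\times W_{11})$. Under this identification, $|\det g_1|^{-N}g_1$ and $\sigma$ become the action and the involution of Theorem \ref{agrs}. Hence every element of $\cT$ vanishes on $\{\det a\neq0\}$. Using the maps $\eta_c$, we obtain (i). Thus $\cT=0$, and $\Lambda=0$.

\textit{The case $p<q$.} By the first case, $\cA_{q,p+1}$ is even. So is its closed subset of points $(B',C',v',u')$ with $u'v'=1$. The group $G_{p+1}$ is transitive on such pairs $(v',u')$. The pair formed by the last basis vector and its transpose is fixed by $\tau$, and its stabilizer in $G_q\times G_{p+1}$ is $G_q\times G_p$. Writing
$$B'=\begin{pmatrix}C&v\end{pmatrix},\qquad C'=\begin{pmatrix}B\\ u\end{pmatrix}$$
identifies the fiber over this pair, together with its group action and involution, with $\cA_{p,q}$. Lemma \ref{even}(4) finishes the proof.
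\end{proof}

Theorems \ref{thmB} and \ref{thmA}, together with Proposition \ref{reduction}, prove Theorem \ref{group}.

\section{Application to Representation Theory}
Fix $0\leq k<n$. We abbreviate $H=H_{k,n}$, and put $\nu(h)=|\det h_1|$ for $h\in H$.

\subsection{Multiplicity one}
We apply the method of Gelfand and Kazhdan.

\begin{proof}[Proof of Theorem \ref{bf}]
Let $V$ be the space of $\pi$. The contragredient of $\pi$ is isomorphic to $g\mapsto\pi(g^{-t})$ \cite[7.3]{bz}. So $V$ has a non-degenerate bilinear form with $\langle\pi(g)w,w'\rangle=\langle w,\pi(g^t)w'\rangle$. By Schur's lemma, $\langle w',w\rangle=\varepsilon\langle w,w'\rangle$ for a sign $\varepsilon$.

Identify $w\otimes w'$ with the operator $\langle\,\cdot\,,w'\rangle w$. Then $f\mapsto\pi(f)$ is a surjection $\cS(G_n)\to V\otimes V$. It carries the action of $(h,h')$ to $\pi(h)\otimes\pi(h'^{-t})$, and transposition to $w\otimes w'\mapsto\varepsilon\,w'\otimes w$. Tensor it with the identity in the variable $u$, and with transposition from columns to rows in the variable $v$. This gives a surjection
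$$\cS(\cG_{k,n})\to\left(V\otimes\cS(F^{n-k})\right)\otimes\left(V\otimes\cS(F^{n-k})\right),$$
where $u$ belongs to the first factor. Under it, $(h,h')$ acts as $h\otimes h'^{-t}$, and $\tau$ acts as $\varepsilon$ times the exchange of the two factors.

Let $\lambda_1,\lambda_2\in\Hom_H(\pi\otimes\cS(F^{n-k}),\chi)$. The pull-back of $\lambda_1\otimes\lambda_2$ lies in $\cD(\cG_{k,n})^{H\times H,\chi\otimes\chi^{-1}}$, so it is fixed by $\tau$, by Theorem \ref{group}. Hence $\lambda_1\otimes\lambda_2=\varepsilon\,\lambda_2\otimes\lambda_1$, and $\lambda_1,\lambda_2$ are linearly dependent.
\end{proof}

\subsection{Mirabolic invariance}
Let $\rho$ be a smooth representation of $H$, and let $\ell\in\Hom_{P_{k,n}}(\rho,\chi)$. For $0\neq u\in F^{n-k}$, put $\ell_u=\chi(h)^{-1}\ell\circ\rho(h)$, where $h\in H$ is any element for which $h_1$ has last row $u$. This is well defined, and $u\mapsto\ell_u(w)$ is locally constant for each $w$. Clearly, $\ell\in\Hom_H(\rho,\chi)$ if and only if $\ell_u$ is independent of $u$.

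\begin{lem}\label{extend}
Suppose that the center $Z$ of $G_n$ acts on $\rho$ by a character $\omega\neq(\chi\nu^{-1})|_Z$. Then there is a linear injection
$$\Hom_{P_{k,n}}(\rho,\chi)\to\Hom_H(\rho\otimes\cS(F^{n-k}),\chi\nu^{-1}),\qquad\ell\mapsto\widetilde\ell,$$
such that $\widetilde\ell(w\otimes\phi)=\int\ell_u(w)\phi(u)\,du$ whenever $\phi(0)=0$.
\end{lem}
\begin{proof}
The integral defines a functional $\ell'$ on $\rho\otimes\cS(F^{n-k}\setminus\{0\})$, which determines $\ell$. Since $\ell_u\circ\rho(h)=\chi(h)\ell_{uh_1}$, it has the character $\chi\nu^{-1}$.

Choose $z\in Z$ with $c:=(\chi\nu^{-1})(z)-\omega(z)\neq0$. The operator $z-\omega(z)$ commutes with $H$, and maps $\rho\otimes\cS(F^{n-k})$ into $\rho\otimes\cS(F^{n-k}\setminus\{0\})$. So $\widetilde\ell=c^{-1}\ell'\circ(z-\omega(z))$ is an equivariant extension of $\ell'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
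Part (1) follows from Lemma \ref{extend} and Theorem \ref{bf}. In part (2) we have $\omega_\pi=\chi|_Z$, so (1) applies. The non-zero subspace $\Hom_H(\pi,\chi)$ must then be all of $\Hom_{P_{k,n}}(\pi,\chi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dist}]
Since $\mathcal{N}_{k,n}$ is closed in $L_{k,n}$, we may assume that $X$ is $L_{k,n}$ or $G_n/H$. Let $\ell$ be a $P_{k,n}$-invariant distribution on $X$. Lemma \ref{extend}, with $\rho=\cS(X)$ and $\chi=1$, gives $\widetilde\ell\in\cD(X\times M_{1,n-k})^{H,\nu^{-1}}$. The Haar measure $dv$ on $M_{n-k,1}$ has the character $\nu$.

If $X=L_{k,n}$, then $\widetilde\ell\otimes dv$ is an invariant distribution on $\cA_{k,n-k}$. If $X=G_n/H$, we pull $\widetilde\ell$ back along the surjection $\cS(G_n)\to\cS(G_n/H)$ given by integration over $H$. Then $\widetilde\ell\otimes dv$ lies in $\cD(\cG_{k,n})^{H\times H,\nu^{-1}\otimes\nu}$.

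In either case $\widetilde\ell\otimes dv$ is fixed by $\tau$, by Theorem \ref{thmA} or Theorem \ref{group}. Being invariant under translations of $v$, it is therefore invariant under translations of $u$. Hence $\ell_u$ is independent of $u$, and $\ell$ is $H$-invariant.
\end{proof}

\subsection{The excluded central character}
Finally, we show that Theorem \ref{main}(1) fails without its hypothesis, already for $(k,n)=(1,3)$ and $\chi=1$.

\begin{prop}\label{example}
Let $\rho$ be an irreducible supercuspidal representation of $G_2$ with trivial central character. Then the irreducible representation $\pi=|\det|^{-1/2}\rho\times|\cdot|^{-1}$ of $G_3$ has central character $|\cdot|^{-2}$, and $\dim\Hom_{P_{1,3}}(\pi,1)\geq2$.
\end{prop}
\begin{proof}
By \cite[Theorem 4.2]{zel}, $\pi$ is irreducible, so it is also isomorphic to the product taken in the opposite order. Let $e_1,e_2,e_3$ be the standard column vectors. The group $P_{1,3}$ is contained in the stabilizer $Q_1$ of $Fe_1+Fe_2$, and in the stabilizer $Q_2$ of $Fe_2$.

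The two realizations of $\pi$ give surjections onto the space of $\rho$, which are equivariant under $Q_1$ and $Q_2$ respectively, and on which the unipotent radicals act trivially. An element of $P_{1,3}$ with diagonal $(t_1,t_2,1)$ acts on the two quotients by
$$\rho(\mathrm{diag}(t_1/t_2,1))\qquad\text{and}\qquad|t_1|^{-1}\rho(\mathrm{diag}(t_1,1)).$$
The Kirillov model of $\rho$ is $\cS(F^\times)$, so each quotient has a non-zero invariant functional. We obtain non-zero elements $\ell_1,\ell_2\in\Hom_{P_{1,3}}(\pi,1)$.

The lower triangular unipotent subgroup of the upper left $G_2$ lies in the unipotent radical of $Q_2$, so it fixes $\ell_2$. It cannot fix $\ell_1$, because $\rho$ is supercuspidal. Thus $\ell_1$ and $\ell_2$ are linearly independent.
\end{proof}

\end{document}
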